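\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A counterexample to Zygmund's conjecture by counting digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Rey's theorem that a monotone two-parameter basis of
  dyadic intervals in $\mathbb{R}^d$ need not differentiate $L(\log^+L)^{d-2}$.
  The basis is given by a one-line formula, and the function that it fails to differentiate
  is explicit as well.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

By Lebesgue's theorem, an integrable function can be recovered almost everywhere from its
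averages over small cubes. For other shapes more integrability may be needed.
A family $\mathcal{B}$ of bounded sets of positive measure, called a \emph{basis}, is said to
\emph{differentiate} a class of functions if each $f$ in the class satisfies, for almost every $x$,
\begin{equation*}
  \frac{1}{|R|}\int_R f \longrightarrow f(x)
  \quad\text{as } \operatorname{diam} R\to 0 \text{ with } x\in R\in\mathcal{B}.
\end{equation*}
Our bases will consist of \emph{intervals}, that is, boxes with sides parallel to the axes.
Our classes will be the spaces $L(\log^+L)^\alpha$, $\alpha\ge0$, defined by the condition
$\int |f|\log^\alpha(e+|f|)<\infty$.

Jessen, Marcinkiewicz and Zygmund \cite{JMZ} proved that the exponent $\alpha=d-1$ suffices for
the family of all intervals in $\mathbb{R}^d$. That no smaller exponent does goes back to
Bohr and Saks \cite{Saks}; see also \cite{Guzman}. A.~Zygmund \cite{Zygmund} lowered the
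exponent to $k-1$ for intervals with at most $k$ distinct sidelengths. The conjecture bearing
his name predicts the same exponent for intervals of dimensions
\begin{equation}\label{Conjecture}
  \phi_1(t_1,\dots,t_k)\times\dots\times\phi_d(t_1,\dots,t_k),
\end{equation}
whenever the $\phi_i:\mathbb{R}_+^k\to\mathbb{R}_+$ are non-decreasing in each variable.

A.~C\'ordoba \cite{Cordoba} confirmed this for $s\times t\times\phi(s,t)$. The case
$t_1\times\dots\times t_{d-1}\times\phi(t_1,\dots,t_{d-1})$ was recently settled by
H.~Martikainen \cite{Martikainen}, following an approach of G.~Rey \cite{ReyAntichain}.
The general statement, however, was disproved by F.~Soria \cite{Soria}, using intervals of
dimensions $s\times t\varphi(s)\times t\psi(s)$. Rey \cite{Rey} then showed that in every
dimension two parameters are enough to lose $L(\log^+L)^{d-2}$. He lists all dyadic shapes along
the antidiagonal of $\mathbb{Z}^2$, extends this list to monotone functions by means of an
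extension lemma, and concludes from the sharpness of the exponent $d-1$ for dyadic intervals,
which he takes as known.

The purpose of this note is to give a simpler proof of Rey's theorem. In Section \ref{Main} we
show that one can take the $i$-th sidelength to be $2^{\Phi_i(m,n)}$, where
\begin{equation*}
  \Phi_i(m,n)=m+n+\bigl(\text{the number of digits of $|m|$ equal to $i$, in base $d+2$}\bigr),
\end{equation*}
so that there is nothing to enumerate or to extend. We also write down a function that is not
differentiated, and the only result we quote is the Borel--Cantelli lemma.
In Section \ref{General} the same function yields the other counterexample of \cite{Rey},
in which two of the sides are the parameters themselves.

\section{A divergence lemma and the construction}\label{Main}

We use the dyadic formulation of \cite{Rey}. A dyadic interval in $\mathbb{R}^d$ is a product of
$d$ sets of the form $[p2^q,(p+1)2^q)$ with $p,q\in\mathbb{Z}$. The basis \emph{associated}
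with functions $\Phi_1,\dots,\Phi_d:\mathbb{Z}^k\to\mathbb{Z}$ is formed by the dyadic
intervals of dimensions
\begin{equation*}
  2^{\Phi_1(m)}\times\dots\times2^{\Phi_d(m)},\qquad m\in\mathbb{Z}^k.
\end{equation*}

We start with the classical fact that is used without proof in \cite{Rey}.

\begin{lemma}\label{Lemma}
  For each $d\ge2$ there is a function that belongs to $L(\log^+L)^\alpha$ for all
  $0\le\alpha<d-1$ and is not differentiated by the dyadic intervals of $\mathbb{R}^d$.
\end{lemma}
\begin{proof}
  Let $n_1\le n_2\le\dots$ be the sequence in which each integer $n\ge1$ occurs
  $\lfloor 2^n/n^d\rfloor$ times. By comparison with $\sum_n n^{\alpha-d}$,
  \begin{equation}\label{Series}
    \sum_j n_j^\alpha\,2^{-n_j}<\infty\quad\text{if and only if}\quad\alpha<d-1.
  \end{equation}

  Under Lebesgue measure on $[0,1)^d$, the binary digits of the coordinates are independent fair
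  bits (dyadic rationals are given their terminating expansions).
  Cut the digits of each coordinate $x_i$ into consecutive blocks of lengths $n_1,n_2,\dots$, and let
  $z_{ij}(x)\in\{0,\dots,n_j\}$ be the number of zeros with which the $j$-th block begins. Define
  \begin{equation*}
    E_j=\{z_{1j}=\dots=z_{dj}=n_j\},\qquad
    F_j=\{z_{1j}+\dots+z_{dj}=n_j\},\qquad
    f=\sup_j\,2^{(d-1)n_j}\mathbf{1}_{E_j}.
  \end{equation*}
  Since $|E_j|=2^{-dn_j}$, we have for $0\le\alpha<d-1$
  \begin{equation*}
    \int f\log^\alpha(e+f)\lesssim\sum_j n_j^\alpha\,2^{-n_j}<\infty,
    \qquad\text{and}\qquad
    |\{f\neq0\}|\le\sum_{n\ge1}\frac{2^{-(d-1)n}}{n^d}<1.
  \end{equation*}

  Each $z_{ij}$ takes each value $a\in\{0,\dots,n_j\}$ with probability at least $2^{-a-1}$.
  Counting the ways to write $n_j$ as an ordered sum of $d$ such values gives
  \begin{equation*}
    |F_j|\ge\binom{n_j+d-1}{d-1}2^{-n_j-d}\gtrsim n_j^{d-1}\,2^{-n_j},
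  \end{equation*}
  so $\sum_j|F_j|=\infty$ by \eqref{Series}. The sets $F_j$ depend on different blocks, hence are
  independent, and by the Borel--Cantelli lemma almost every $x\in[0,1)^d$ lies in infinitely
  many of them.

  For $x\in F_j$, let $R_j(x)$ be the dyadic interval containing $x$ obtained by fixing, in each
  coordinate $x_i$, the first $j-1$ blocks and the $z_{ij}(x)$ zeros that follow them.
  Of the $dn_j$ digits whose vanishing defines $E_j$, exactly $n_j$ are now fixed, all at zero,
  and the rest are free. Therefore
  \begin{equation*}
    \frac{1}{|R_j(x)|}\int_{R_j(x)}f\ \ge\ 2^{(d-1)n_j}\,\frac{|E_j\cap R_j(x)|}{|R_j(x)|}=1.
  \end{equation*}
  The diameter of $R_j(x)$ tends to $0$ as $j\to\infty$, so differentiation fails at almost every
  point of $[0,1)^d\cap\{f=0\}$, a set of positive measure.
\end{proof}

Rey's theorem now takes a few lines.

\begin{theorem}[{\cite[Theorem 1.2]{Rey}}]\label{Theorem}
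  Let $2\le k\le d$. There are functions $\Phi_1,\dots,\Phi_d:\mathbb{Z}^k\to\mathbb{Z}$,
  non-decreasing in each variable, whose associated basis does not differentiate
  $L(\log^+L)^{d-2}$, nor indeed $L(\log^+L)^{\alpha}$ for any $0\le\alpha<d-1$.
\end{theorem}
\begin{proof}
  For $1\le i\le d$ let $D_i(n)$ count the digits equal to $i$ when $|n|$ is written in base
  $d+2$, and set
  \begin{equation}\label{Formula}
    \Phi_i(m_1,\dots,m_k)=m_1+\dots+m_k+D_i(m_1).
  \end{equation}
  Adding $1$ to a non-negative integer changes only one digit, apart from carries that turn the
  uncounted digit $d+1$ into the uncounted digit $0$. So $|D_i(n+1)-D_i(n)|\le1$ for all
  $n\in\mathbb{Z}$, and $\Phi_i$ is non-decreasing in each variable.

  Given $a\in\mathbb{Z}^d$, fix an integer $c<\min_i a_i$. Write down a number $m_1$ with
  $a_i-c$ digits equal to $i$ for each $i$, and choose $m_2,\dots,m_k$ so that
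  $m_1+\dots+m_k=c$. Then $\Phi_i(m)=a_i$ for all $i$. Thus the basis contains every dyadic
  interval, and Lemma \ref{Lemma} applies.
\end{proof}

\begin{remark*}
  Lemma \ref{Lemma} with $\alpha=d-2$ is a consequence of the theorem, so every proof has to supply
  it. The two paragraphs above replace everything else in the argument of \cite{Rey}.
  They also give some control on the functions: a unit step in any variable raises $\Phi_i$ by at most $2$.
  To obtain a counterexample of the form \eqref{Conjecture}, evaluate $2^{\Phi_i}$ at
  $(\lfloor\log_2t_1\rfloor,\dots,\lfloor\log_2t_k\rfloor)$.

  The idea of capturing all dyadic shapes with two parameters is Rey's. Letting one parameter act
  as a dilation, while the other makes the ratios of the sides oscillate, is modelled on Soria's
  sides $t\varphi(s)$ and $t\psi(s)$. The proof of Lemma \ref{Lemma} is a compact arrangement of
  known ideas. The set $F_j$ is a periodic version of Bohr's staircase \cite{Saks}. Sets defined
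  by the vanishing of binary digits were used by A.~Stokolos \cite{Stokolos}; see also \cite{DHS}.
  Independence was used to produce divergence by J.~Marstrand \cite{Marstrand}, and the
  Borel--Cantelli lemma is applied to separated ranges of scales, for instance, in \cite{Kosz}.
\end{remark*}

\section{Generalizations}\label{General}

C\'ordoba's theorem suggests asking that the first two sides be exactly $s$ and $t$.
Soria \cite{Soria} showed that this does not rescue the conjecture in $\mathbb{R}^4$, and
Rey \cite[Section 2]{Rey} treats all $d\ge4$, with exponent $d-3$, by disproving a weak-type
inequality. Like them, we exploit the fact that monotonicity imposes no condition along a
hyperbola $st=\text{const}$. With the function of Lemma \ref{Lemma} at hand, no maximal
operator is needed.

\begin{theorem}
  Let $d\ge3$. There are functions $\Psi_1,\dots,\Psi_{d-2}:\mathbb{R}_+^2\to\mathbb{R}_+$,
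  non-decreasing in each variable, such that the basis of all intervals of dimensions
  \begin{equation*}
    s\times t\times\Psi_1(s,t)\times\dots\times\Psi_{d-2}(s,t),\qquad s,t>0,
  \end{equation*}
  does not differentiate $L(\log^+L)^\alpha$ for any $0\le\alpha<d-2$.
\end{theorem}
\begin{proof}
  Take $n_j$, $F_j$, $f$ and $R_j(x)$ from the proof of Lemma \ref{Lemma} in dimension $d-1$.
  Put $r_0=1$ and $r_j=2^{-(n_1+\dots+n_j)}$, so that the sidelengths of $R_j(x)$ lie in
  $[r_j,r_{j-1}]$.

  Begin with $\Psi_i(s,t)=1$ for $st>r_1^2$, and $\Psi_i(s,t)=r_j$ for
  $r_{j+1}^2<st\le r_j^2$, $j\ge1$. This is a non-decreasing function of $st$ which jumps from
  $r_j$ to $r_{j-1}$ across the hyperbola $st=r_j^2$. Increasing either variable strictly increases
  $st$, so $\Psi_i$ stays non-decreasing in each variable if its values on this hyperbola are
  replaced by arbitrary numbers in $[r_j,r_{j-1}]$.

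  We make the following replacement for each $j\ge1$. There are finitely many tuples
  $\ell=(\ell_0,\dots,\ell_{d-2})$ of powers of $2$ in $[r_j,r_{j-1}]$. Assign to them distinct
  numbers $t_{j,\ell}\in[\ell_0,2\ell_0]$, let $s_{j,\ell}=r_j^2/t_{j,\ell}\le r_j$, and redefine
  \begin{equation*}
    \Psi_i(s_{j,\ell},t_{j,\ell})=\ell_i,\qquad 1\le i\le d-2.
  \end{equation*}

  The function $g(u,x)=\mathbf{1}_{(0,1)}(u)f(x)$ on $\mathbb{R}\times\mathbb{R}^{d-1}$ belongs to
  $L(\log^+L)^\alpha$ for $0\le\alpha<d-2$. Consider a point $(u,x)$ such that $0<u<1$, $f(x)=0$,
  and $x\in F_j$ for infinitely many $j$; these points form a set of positive measure.
  For each such $j$ let $\ell$ be the tuple of sidelengths of $R_j(x)$. Lengthen the first side of
  $R_j(x)$ to $t_{j,\ell}$, which at most doubles its measure, and call the result $R_j'$.
  If $I_j\subset\mathbb{R}$ is the interval of length $s_{j,\ell}$ centered at $u$, then the
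  intervals $I_j\times R_j'$ belong to the basis, contain $(u,x)$, and have diameters tending to $0$.
  As soon as $I_j\subset(0,1)$, the average of $g$ over $I_j\times R_j'$ is at least $1/2$,
  whereas $g(u,x)=0$.
\end{proof}

\end{document}
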